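\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\DCPS}{\ensuremath{\mathsf{DCPS}}}
\newcommand{\VASS}{\ensuremath{\mathsf{VASS}}}
\newcommand{\ein}{\mathsf{in}}
\newcommand{\eloop}{\mathsf{loop}}
\newcommand{\eout}{\mathsf{out}}
\newcommand{\created}{\mathsf{created}}
\newcommand{\started}{\mathsf{started}}

\title{Context-Bounded Verification of Fair Termination by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit context-bounded fair termination for shared-memory programs whose threads are recursive and can spawn further threads. Baumann, Majumdar, Thinniyam, and Zetzsche (POPL 2021) proved this problem decidable. Their chain of reductions passes through a new model, vector addition systems with states (VASS) extended by balloons, and uses Ramsey's theorem.

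We give a short proof by a direct reduction to ordinary VASS. Our VASS lets each segment of a thread choose its spawns independently of the other segments. We only require that the choices agree in total over the whole run. A running maximum turns any such choices into executions of actual threads. The same construction gives a short proof that context-bounded fair starvation is decidable.
\end{abstract}

\section{Introduction}

We consider programs in which recursive threads communicate through a finite shared memory and spawn new threads as they run. Such a program \emph{terminates fairly} if each of its infinite runs leaves some thread waiting forever although that thread is ready infinitely often. This property is undecidable. Baumann, Majumdar, Thinniyam, and Zetzsche~\cite{BMTZ21} showed that it becomes decidable for runs in which no thread is resumed after more than $K$ interruptions. The number of threads, the heights of their stacks, and the total number of context switches all remain unbounded.

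The difficulty is that a stack correlates the spawns before a context switch with those after it. In the following procedure, \texttt{yield} marks a context switch:
\begin{verbatim}
    work() { if (*) { spawn a; work(); spawn b; } else yield; }
\end{verbatim}
A thread running \texttt{work} spawns some number of copies of \texttt{a}, is interrupted, and later spawns equally many copies of \texttt{b}. Fairness forbids us to forget any of these spawns. Since unboundedly many such threads may be waiting at once, it appears that we must store unboundedly many numbers. For this purpose, Baumann et al.\ extend vector addition systems with states (\VASS) by tokens that carry vectors, called balloons. They then solve a fairness problem and the reachability problem for the extended model.

In this paper, we show that the numbers need not be stored. Suppose we ignore the correlation. We let three workers spawn $0,5,1$ copies of \texttt{a} in their first segments and $2,0,4$ copies of \texttt{b} in their second segments, in this order. No actual worker behaves like any of these, but the totals agree. Take the running sums and their pointwise maximum:
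\[
(0,5,6),\qquad (2,2,6),\qquad \text{maximum } (2,5,6).
\]
The increments of the maximum are $2,3,1$. Three actual workers with these recursion depths spawn the same threads in total, and spawn none of them later than before. The rest of the schedule therefore remains possible, and it remains fair.

This observation works for all programs and for infinite runs. It reduces fair non-termination to the question of whether an ordinary \VASS{} has an infinite run whose edge counts satisfy certain equations. A standard argument reduces that question to \VASS{} reachability. Besides reachability, we use only Dickson's lemma and classical facts about semi-linear sets. The original proof also ends in \VASS{} reachability, and this cannot be avoided, because reachability reduces to the case $K=0$~\cite{GM12}. As a further application, we reprove the result of~\cite{BMTZ21} that fair starvation is decidable.

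\smallskip\noindent\textbf{Related Work.}
Context bounding is due to Qadeer and Rehof~\cite{QR05}. Atig, Bouajjani, and Qadeer~\cite{ABQ11} introduced the per-thread bound for programs with spawns, and decided safety by counting threads in a \VASS. See~\cite{BGMTZ23} for a survey. Ganty and Majumdar~\cite{GM12} decided fair termination and starvation for $K=0$, where there are no correlations between segments. For fair termination they use Yen's path logic~\cite{Yen92,AH09}. Our Lemma~\ref{lem:count} is a routine instance of that technique (see also~\cite{HRY91}), proved here for completeness.

The closest work is~\cite{BMTZ21}, which contains the only proofs we know of for $K\ge1$. We use none of its lemmas, but we take several ideas from it: summarizing a thread by a type and a semi-linear set, scheduling the oldest thread first, and moving periods of a linear set to an earlier thread (``token-shifting''). There, tokens can be shifted only between two balloons that are emptied in a consistent order. In the reachability proof, such a pair is obtained by Ramsey's theorem and an exchange of identities. What is new here is to record only totals and to decide afterwards which segments form a thread. Matching $n$th occurrences with $n$th occurrences orders all threads consistently at once, and the running maximum performs all shifts. This removes the balloons, their normal forms, the conversion of fair runs into ``progressive'' runs, and the Ramsey argument. We do not reprove the results of~\cite{BMTZ21} about the balloon model itself or about termination without fairness.

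\section{Dynamic Networks of Concurrent Pushdown Systems (\DCPS)}

\subsection{Preliminary Definitions}

\paragraph{Semi-linear Sets.}
Vectors are compared componentwise. For a finite set $P\subseteq\N^d$, let $P^*$ consist of all sums $\sum_{p\in P}m_p\,p$ with $m_p\in\N$. A set $b+P^*$ with $b\in\N^d$ is \emph{linear}, with \emph{base} $b$ and \emph{periods} $P$. Finite unions of linear sets are \emph{semi-linear}. The \emph{Parikh image} of a language is the set of letter-count vectors of its words.

\begin{theorem}[\cite{Parikh66,GS66}]\label{thm:sl}
The following sets are semi-linear, with computable bases and periods:
(a)~the Parikh image of the language of a given pushdown automaton;
(b)~the set of solutions in $\N^d$ of a given Boolean combination of linear inequalities with integer coefficients.
\end{theorem}

\paragraph{Vector Addition Systems.}
A \VASS{} has finite sets of states, counters, and edges. Each edge leads from a state to a state and has an \emph{effect} in $\Z^C$, where $C$ is the set of counters. A configuration is a state together with a vector in $\N^C$, and one configuration is initial. A \emph{run} is a finite or infinite path from the initial state such that the counters stay nonnegative when the effects are added in turn to the initial vector.

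\begin{theorem}[\cite{Mayr81,Kosaraju82}]\label{thm:reach}
It is decidable whether a given \VASS{} has a run that ends in a given configuration.
\end{theorem}

\subsection{Rules, Segments, and Runs}

We use the model of~\cite{BMTZ21}. A \DCPS{} $\cA=(G,\Gamma,\Delta,g_0,\gamma_0)$ has finite sets $G$ of global states, $\Gamma$ of stack symbols, and $\Delta$ of rules. The \emph{local configuration} $(w,i)\in\Gamma^*\times\N$ of a thread records its stack and how often it has been interrupted. A configuration of $\cA$ consists of a global state, at most one \emph{active} thread, and a finite multiset of inactive threads, the \emph{bag}. It is a \emph{schedule point} if no thread is active. The initial configuration is the schedule point with state $g_0$ whose bag holds just $(\gamma_0,0)$.

There are four kinds of rules. Each applies in global state $g$ and changes it to $g'$.
\begin{itemize}
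\item A \emph{resumption} rule $g\mapsto g'\lhd\gamma$ applies at a schedule point. It takes a thread $(\gamma w,i)$ from the bag and makes it active.
\item A \emph{creation} rule $g|\gamma\hookrightarrow g'|w'$, with $|w'|\le2$, turns the active thread $(\gamma w,i)$ into $(w'w,i)$. The variant $g|\gamma\hookrightarrow g'|w'\triangleright\gamma'$ also \emph{spawns} $\gamma'$, that is, adds $(\gamma',0)$ to the bag.
\item An \emph{interruption} rule $g|\gamma\mapsto g'|w'$, with $1\le|w'|\le2$, returns the active thread $(\gamma w,i)$ to the bag as $(w'w,i+1)$.
\item A \emph{termination} rule $g\mapsto g'$ deletes the active thread if its stack is empty.
\end{itemize}
A \emph{segment} leads from one schedule point to the next. It consists of a resumption, finitely many creation steps, and an interruption or termination. (Whether one requires at least one creation step makes no difference below.) By a \emph{run} of $\cA$ we always mean an infinite sequence of segments from the initial configuration. It is \emph{$K$-bounded} if only threads $(w,i)$ with $i\le K$ are resumed.

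\subsection{Identifiers and the Execution of a Thread}

A \emph{labeling} of a run gives each thread an identity and specifies, at each resumption, which of the threads with the required local configuration is taken. A \emph{$\gamma$-thread} is one created with stack $\gamma$; the initial thread is a $\gamma_0$-thread. A thread is \emph{started} when it is first resumed.

Fix $K$. An \emph{execution} is a sequence of $k$ segments, $1\le k\le K+1$, that one thread can perform from a one-letter stack $\gamma$ if the global state may change arbitrarily between segments. Here we view a segment as a sequence of rules. In a labeled $K$-bounded run, the segments of each started thread form an execution. The \emph{type} of an execution is
\[
(\gamma;\ g_1,h_1;\ \ldots;\ g_k,h_k;\ \delta).
\]
Here the $i$th segment leads from a schedule point with state $g_i$ to one with state $h_i$, and $\delta$ is the top symbol of the final stack, or $\varepsilon$ if the thread terminates. The \emph{production} of the execution is $(v_1,\ldots,v_k)\in(\N^\Gamma)^k$, where $v_i$ counts the spawns of the $i$th segment.

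A \emph{profile} $t$ consists of a type $(\gamma_t;g_{t,1},h_{t,1};\ldots;g_{t,k_t},h_{t,k_t};\delta_t)$, a base $b_t$, and a finite set $P_t$ of periods in $(\N^\Gamma)^{k_t}$. We write $b_{t,i}$ and $p_i$ for the $i$th components of $b_t$ and of $p\in P_t$.

\begin{lemma}\label{lem:profiles}
One can compute a finite set $T$ of profiles with the following property. An execution with type $\tau$ and production $v$ exists if and only if $v\in b_t+P_t^*$ for some $t\in T$ of type $\tau$.
\end{lemma}
\begin{proof}
There are finitely many types. For each, a pushdown automaton simulates the executions of that type. It keeps the global state and the number $i$ of the current segment in its control, checks the states and the final top symbol prescribed by the type, and reads the letter $(i,\gamma')$ whenever $\gamma'$ is spawned. Its Parikh image is the set of productions. Apply Theorem~\ref{thm:sl}(a) and take one profile for each linear set.
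\end{proof}

\subsection{Decision Problems and Main Results}

A state $g$ \emph{enables} $\gamma$ if there is a rule $g\mapsto g'\lhd\gamma$. A local configuration $(\gamma w,i)$ is \emph{ready} at a schedule point if it is in the bag and the global state enables $\gamma$. A run is \emph{fair} if every local configuration that is ready infinitely often is resumed infinitely often.\footnote{In~\cite{BMTZ21}, unfairness is worded as being ready infinitely often and never scheduled. The discussion of identifiers there shows that ``never'' means ``from some point on, never.''} The \emph{fair non-termination problem} $\mathsf{FNTERM}[K]$ is the following.
\begin{description}
\item[Given] A \DCPS{} $\cA$.
\item[Question] Does $\cA$ have a fair $K$-bounded run?
\end{description}
A fair run \emph{starves} $(w,i)$ if, from some point on, the bag always contains $(w,i)$. Thus a second copy stays behind whenever $(w,i)$ is resumed. The \emph{fair starvation problem} $\mathsf{STARV}[K]$ asks whether some fair $K$-bounded run starves some local configuration. We give new proofs of the following two results of~\cite{BMTZ21}. Both algorithms are uniform in $K$.

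\begin{theorem}[Fair Non-Termination]\label{thm:fair}
$\mathsf{FNTERM}[K]$ is decidable for every $K\in\N$.
\end{theorem}

\begin{theorem}[Fair Starvation]\label{thm:starve}
$\mathsf{STARV}[K]$ is decidable for every $K\in\N$.
\end{theorem}

As noted in~\cite{BMTZ21}, fairness can be expressed through individual threads. Call a stack symbol \emph{recurrent} in a run if it is enabled at infinitely many schedule points. In a labeled run, a thread is \emph{abandoned} if it eventually stays in the bag forever. It is \emph{neglected} if it is abandoned with a recurrent top symbol.

\begin{lemma}\label{lem:label}
A run is fair if and only if it has a labeling in which no thread is neglected.
\end{lemma}
\begin{proof}
Label a fair run by always resuming, among the threads with the required local configuration, the one that has waited longest. The local configuration of a neglected thread would be ready, and hence resumed, infinitely often. This is impossible, since only finitely many threads are ahead of it. Conversely, suppose a local configuration is ready infinitely often but is not resumed after some point. In any labeling, a thread that waits in it after that point is neglected.
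\end{proof}

\section{Warm-Up: Counting Along Infinite \VASS{} Runs}

For an infinite run of a \VASS{} and an edge $f$, let $\#f\in\N\cup\{\infty\}$ be the number of occurrences of $f$. A \emph{counting condition} is a Boolean combination of equations between expressions $z+\sum_f z_f\cdot\#f$, where $z\in\N\cup\{\infty\}$ and $z_f\in\N$. We evaluate these in $\N\cup\{\infty\}$, with $0\cdot\infty=0$.

\begin{lemma}\label{lem:count}
It is decidable whether a given \VASS{} has an infinite run satisfying a given counting condition. If it has one, then it has one of the form $\alpha\beta^\omega$.
\end{lemma}
\begin{proof}
Take an infinite run, and let $I$ be the set of edges that it uses infinitely often. After a prefix that contains all occurrences of the other edges, cut the run into finite pieces that each contain every edge of $I$. Infinitely many cut points have the same state $q$. By Dickson's lemma, the counter vector at one of them is at most the vector at a later one. Let $\alpha$ be the run up to the earlier point and $\beta$ the part between the two. Then $\beta$ is a cycle at $q$ with nonnegative effect and edge set $I$. For any finite run $\alpha\beta$ with such a $\beta$, the path $\alpha\beta^\omega$ is a run. Its counts are $\infty$ on $I$ and those of $\alpha$ elsewhere. In our case, these are the counts of the original run.

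It remains to search for $\alpha\beta$, for each state $q$ and each nonempty set $I$ of edges. Take two copies of the \VASS{} that share their counters, one for $\alpha$ and one for $\beta$. Join the first copy of $q$ to the second by an edge with effect zero. Let every edge of each copy increment a new counter of its own. Our requirements are that $\beta$ has edge set $I$ and nonnegative effect, and that the counts of $\alpha\beta^\omega$ satisfy the condition. As $I$ is fixed, they form a Boolean combination of linear inequalities in the new counters. By Theorem~\ref{thm:sl}(b), we must test whether the second copy of $q$ is reachable with a vector in one of finitely many sets $b+P^*$. For each, add an edge with effect $-b$ to a new state that has a loop with effect $-p$ for every $p\in P$. Theorem~\ref{thm:reach} decides whether that state is reachable with all counters zero.
\end{proof}

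\section{Fair Non-Termination}\label{sec:fair}

Theorem~\ref{thm:fair} follows from Lemma~\ref{lem:count} and the next proposition.

\begin{proposition}\label{prop:main}
Given $\cA$ and $K$, one can construct a \VASS{} $\cV$ and a counting condition $\Phi$ such that $\cA$ has a fair $K$-bounded run if and only if $\cV$ has an infinite run satisfying $\Phi$.
\end{proposition}

\subsection{From \DCPS{} to \VASS}\label{sec:forward}

\paragraph{Construction.}
Let $T$ be as in Lemma~\ref{lem:profiles}. Below, $t$ ranges over $T$, $i$ over $\{1,\ldots,k_t\}$, and $p$ over $P_t$. The states of $\cV$ are the elements of $G$ and new states $q_{t,i}$. There is a counter $\gamma$ for each $\gamma\in\Gamma$, which counts unstarted $\gamma$-threads. There are also counters $c_{t,i}$, which count the threads with profile $t$ that have performed exactly $i$ segments. We write $c_{t,0}$ for the counter $\gamma_t$ and identify counters with unit vectors. The initial configuration is $(g_0,\gamma_0)$, and the edges are
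\[
\ein_{t,i}\colon g_{t,i}\xrightarrow{\,-c_{t,i-1}\,}q_{t,i},\qquad
\eloop_{t,i,p}\colon q_{t,i}\xrightarrow{\,p_i\,}q_{t,i},\qquad
\eout_{t,i}\colon q_{t,i}\xrightarrow{\,b_{t,i}+c_{t,i}\,}h_{t,i}.
\]
A \emph{$(t,i)$-block} consists of $\ein_{t,i}$, finitely many loops, and $\eout_{t,i}$. If it uses $\eloop_{t,i,p}$ exactly $m_p$ times, we say that it \emph{emits} the vector $b_{t,i}+\sum_p m_p\,p_i\in\N^\Gamma$. Define
\begin{align*}
\started(\gamma)&=\sum_{t:\,\gamma_t=\gamma}\#\ein_{t,1},\\
\created(\gamma)&=[\gamma=\gamma_0]+\sum_{t,i}\Big(b_{t,i}(\gamma)\cdot\#\eout_{t,i}+\sum_p p_i(\gamma)\cdot\#\eloop_{t,i,p}\Big),
\end{align*}
where $[\gamma=\gamma_0]\in\{0,1\}$ accounts for the initial thread. The condition $\Phi$ is the conjunction of three requirements, expressing infinity, balance, and fairness.
\begin{description}
\item[(I)] $\#\ein_{t,i}=\infty$ for some $t,i$.
\item[(B)] $\#\ein_{t,i}=\#\ein_{t,1}$ and $\#\eloop_{t,i,p}=\#\eloop_{t,1,p}$ for all $t,i,p$.
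\item[(F)] Whenever $\#\ein_{t,i}=\infty$ and $g_{t,i}$ enables $\gamma$, we have $\started(\gamma)=\created(\gamma)$, and $\#\ein_{s,1}=0$ for all $s\in T$ with $\delta_s=\gamma$.
\end{description}

\begin{proof}[Proof of Proposition~\ref{prop:main}, ``only if'']
Label a fair $K$-bounded run as in Lemma~\ref{lem:label}. For each started thread $x$, choose a profile $t$ with the type of its execution and numbers $m_{x,p}$ such that its production is $b_t+\sum_p m_{x,p}\,p$. Replace the $i$th segment of $x$ by a $(t,i)$-block that uses $\eloop_{t,i,p}$ exactly $m_{x,p}$ times. This block emits what the segment spawns. Hence, between blocks, the state is the global state and the counters have their intended meaning. We obtain a run of $\cV$ satisfying (I).

The number $\#\ein_{t,i}$ counts the threads with profile $t$, and $\#\eloop_{t,i,p}$ is the sum of $m_{x,p}$ over these threads. Neither depends on $i$, which gives (B). The premise of (F) says that $\gamma$ is recurrent, so no thread is abandoned with top symbol $\gamma$. Thus every $\gamma$-thread is started, and no execution in the run ends with top symbol $\gamma$. This gives (F).
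\end{proof}

\subsection{From \VASS{} Runs to Fair Runs}

For the ``if'' direction, fix a run $\sigma$ of $\cV$ that satisfies $\Phi$. By (I), it is an infinite sequence of blocks. By (B), the number $N_t\in\N\cup\{\infty\}$ of its $(t,i)$-blocks does not depend on $i$. For a given $t$, the index $n$ ranges over the natural numbers with $n\le N_t$.

\paragraph{Idea.}
One thread will play the $n$th $(t,1)$-block, the $n$th $(t,2)$-block, and so on. These blocks may use different numbers of loops, so the thread cannot always spawn exactly what they emit. It is enough that the spawns come early enough and have the right totals.

Accordingly, a \emph{plan} for $\sigma$ chooses, for all $t$ and $1\le n\le N_t$, an execution $e_{t,n}$ with the type of $t$, such that the following hold.
\begin{description}
\item[(P1)] For all $t,i,n$, the $i$th segments of $e_{t,1},\ldots,e_{t,n}$ together spawn at least the vector emitted by the first $n$ $(t,i)$-blocks.
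\item[(P2)] For each $\gamma$, the total number of spawns of $\gamma$ in all the $e_{t,n}$ equals the total number of copies of $\gamma$ emitted in $\sigma$, as elements of $\N\cup\{\infty\}$.
\end{description}

\begin{lemma}\label{lem:plan}
There is a plan for $\sigma$.
\end{lemma}
\begin{proof}
Fix $t$. Let $\ell_{i,p}(n)$ be the number of occurrences of $\eloop_{t,i,p}$ in the first $n$ $(t,i)$-blocks, and put
\[
M_p(n)=\max_{1\le i\le k_t}\ell_{i,p}(n).
\]
Then $M_p$ is nondecreasing and $M_p(0)=0$. By Lemma~\ref{lem:profiles}, we can choose $e_{t,n}$ with production
\[
b_t+\sum_p\big(M_p(n)-M_p(n-1)\big)\,p .
\]
The two vectors compared in (P1) are then
\[
n\,b_{t,i}+\sum_p M_p(n)\,p_i
\qquad\text{and}\qquad
n\,b_{t,i}+\sum_p \ell_{i,p}(n)\,p_i .
\]
So (P1) follows from $M_p\ge\ell_{i,p}$. By (B), the nondecreasing sequences $\ell_{1,p},\ldots,\ell_{k_t,p}$ all have the same supremum, which is therefore also the supremum of $M_p$. Hence the two vectors have the same componentwise supremum over $n$. Summing over $t$ and $i$ gives (P2).
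\end{proof}

\begin{lemma}\label{lem:realize}
For every plan for $\sigma$, there is a labeled $K$-bounded run of $\cA$ in which no thread is neglected and the started threads perform exactly the executions $e_{t,n}$.
\end{lemma}
\begin{proof}
Go through the blocks of $\sigma$ in order. For the $n$th $(t,i)$-block, perform the $i$th segment of $e_{t,n}$. If $i=1$, use the oldest unstarted $\gamma_t$-thread and name it $x_{t,n}$. If $i>1$, use $x_{t,n}$.

We check inductively that this is possible. The global states fit, since both the block and the segment lead from $g_{t,i}$ to $h_{t,i}$. Suppose $i>1$. As $c_{t,i-1}$ never becomes negative, the $n$th $(t,i-1)$-block has already occurred. So $x_{t,n}$ is in the bag, with the stack left by the first $i-1$ segments of $e_{t,n}$. Suppose $i=1$. By (P1), the segments so far have spawned at least as many copies of $\gamma_t$ as the blocks so far have emitted. They have started one $\gamma_t$-thread for each decrement of the counter $\gamma_t$. So the number of unstarted $\gamma_t$-threads is at least the value of this counter, which is positive before the block. We obtain an infinite run, and it is $K$-bounded because $k_t\le K+1$.

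Let $\gamma$ be recurrent in this run. Then infinitely many blocks begin in a state that enables $\gamma$, so (F) applies to $\gamma$. Every started thread completes its execution, and by (F) none of these ends with top symbol $\gamma$. By (F) and (P2), the number of started $\gamma$-threads equals the number of all $\gamma$-threads. If this number is finite, then every $\gamma$-thread is started. If it is infinite, the same holds because they are started in order of creation. Hence no thread is neglected.
\end{proof}

By Lemma~\ref{lem:label}, this run is fair. This completes the proof of Proposition~\ref{prop:main} and of Theorem~\ref{thm:fair}.

\medskip
The proof also gives a counterpart of the ``shallow runs'' of~\cite{BMTZ21}.

\begin{corollary}
If $\cA$ has a fair $K$-bounded run, then it has one in which the stack heights and the numbers of spawns per thread are bounded.
\end{corollary}
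\begin{proof}
By Lemma~\ref{lem:count}, we may take $\sigma=\alpha\beta^\omega$. Its blocks have length at most some $L$, so $M_p(n)-M_p(n-1)\le L$. The plan thus needs only finitely many productions, and we can use one fixed execution for each type and production.
\end{proof}

\section{Starvation}

We now derive Theorem~\ref{thm:starve} by adding requirements to $\Phi$. In both translations of Section~\ref{sec:fair}, the values $\created(\gamma)$ and $\started(\gamma)$ are the numbers of all and of started $\gamma$-threads, and $\#\ein_{t,1}$ is the number of threads with profile $t$. We distinguish three ways of starving a local configuration $(w,i)$ and decide each by Lemma~\ref{lem:count}. All runs of a \DCPS{} in this section are $K$-bounded.

\subsection*{Finitely Many Resumptions}

By Lemma~\ref{lem:label}, a fair run that starves a local configuration resumed only finitely often exists if and only if some labeled run has an abandoned thread but no neglected one. To test this, we add to $\Phi$ the requirement that
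\[
\#\ein_{t,1}\ne0\text{ for some $t$ with $\delta_t\neq\varepsilon$,}\quad\text{or}\quad
\started(\gamma)\ne\created(\gamma)\text{ for some $\gamma$.}
\]
The first alternative says that a started thread is abandoned, and the second that an unstarted one is. For the latter, note that if an unstarted $\gamma$-thread is abandoned but not neglected, then $\gamma$ is not recurrent. So $\started(\gamma)$ is finite and smaller than $\created(\gamma)$.

\subsection*{Infinitely Many Resumptions}

Call a labeled run a \emph{$(w,i)$-witness} if one thread, the \emph{victim}, is abandoned in $(w,i)$, no other thread is neglected, and infinitely many threads are resumed from $(w,i)$. In particular, $i\le K$.

A run is fair, starves $(w,i)$, and resumes $(w,i)$ infinitely often if and only if it can be labeled as a $(w,i)$-witness. For ``only if,'' label as in Lemma~\ref{lem:label}, but once the bag contains $(w,i)$ for good, pick one such thread and never resume it. Another copy is available whenever one is needed. For ``if,'' a local configuration violating fairness would hold a neglected thread. It would therefore be $(w,i)$, which is resumed infinitely often.

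\paragraph{Unstarted Victims.}
Let $i=0$, so that $w$ is a symbol $\gamma$. The victim is not the initial thread, which performs the first segment. Add to $\cA$ a new symbol $\gamma^\circ$ that no state enables. For each rule spawning $\gamma$, add a copy spawning $\gamma^\circ$ instead. By renaming the victim, $(\gamma,0)$-witnesses correspond to labeled runs of the new system with no neglected thread, exactly one $\gamma^\circ$-thread, and infinitely many started $\gamma$-threads. So we construct $\cV$ and $\Phi$ for the new system and add the requirements $\created(\gamma^\circ)=1$ and $\started(\gamma)=\infty$.

\paragraph{Started Victims.}
Fix $1\le i\le K$. Now infinitely many threads must agree with the victim on an unknown stack. As in~\cite{BMTZ21}, we achieve this by substituting executions that spawn more threads. Here it suffices to substitute a single execution, infinitely often.

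For $t\in T$ with $k_t>i$ and for $\Theta\subseteq\Gamma$, call an execution \emph{$(t,\Theta)$-good} if it has the type of $t$, has production at least $b_t$, and spawns only symbols in $\Theta$. Let $R_{t,\Theta}\subseteq\Gamma^+$ be the set of stacks that good executions have after their $i$th segment.

This set is effectively regular. Indeed, the pushdown automaton of Lemma~\ref{lem:profiles} can check goodness in its control, by counting spawns up to the entries of $b_t$. Then $w\in R_{t,\Theta}$ if and only if, for some control state $r$ marking the end of segment $i$, the configuration $(r,w)$ is reachable and can reach an accepting configuration. In a pushdown automaton, the configurations reachable from a regular set of configurations, and those that can reach such a set, form effectively regular sets~\cite{Buchi64,EHRS00}.

The proof of Lemma~\ref{lem:profiles} therefore also applies to the executions with exactly $i$ segments and final stack in $R_{t,\Theta}$: at the end, the automaton pops its stack and checks membership in $R_{t,\Theta}$. We add the resulting profiles to $T$ as new \emph{victim profiles} and construct $\cV_{t,\Theta}$ as in Section~\ref{sec:forward}. The condition $\Phi_{t,\Theta}$ consists of (I), (B), and (F), where $s$ in (F) ranges only over the original profiles, together with
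\[
\sum_{s\text{ victim profile}}\#\ein_{s,1}=1,\qquad
\#\ein_{t,1}=\infty,\qquad
\created(\gamma)=\infty\ \text{ for all }\gamma\in\Theta .
\]

\begin{lemma}
There is a $(w,i)$-witness for some $w$ if and only if, for some $t$ and $\Theta$, the \VASS{} $\cV_{t,\Theta}$ has an infinite run satisfying $\Phi_{t,\Theta}$.
\end{lemma}
\begin{proof}
Given a witness, let $\Theta$ be the set of symbols spawned infinitely often. Assign original profiles to the started threads other than the victim, as in Section~\ref{sec:forward}. Only finitely many threads spawn a symbol outside $\Theta$. Hence infinitely many of the threads resumed from $(w,i)$ spawn only symbols in $\Theta$ and share a profile $t$. Their executions are good and have more than $i$ segments, so $w\in R_{t,\Theta}$. We can thus give the victim a victim profile. The translation of Section~\ref{sec:forward} now yields a run satisfying $\Phi_{t,\Theta}$.

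Conversely, take such a run and construct a plan as in Lemma~\ref{lem:plan}. Exactly one of its executions belongs to a victim profile, and we choose that execution with a final stack $w\in R_{t,\Theta}$. Let $e$ be a good execution that has stack $w$ after its $i$th segment. For each $j\ge1$, the executions $e_{t,2j-1}$ and $e_{t,2j}$ have productions $b_t+u$ and $b_t+u'$ with $u,u'\in P_t^*$. Replace the first by an execution of the same type with production $b_t+u+u'$, and the second by $e$.

Since $e$ produces at least $b_t$, no partial sum of the productions decreases. So (P1) is preserved. If $\gamma\notin\Theta$, then $e$ does not spawn $\gamma$, so $\gamma$ does not occur in $b_t$, and each pair spawns $\gamma$ as often as before. If $\gamma\in\Theta$, then the total number of spawns of $\gamma$ was infinite and remains so. Thus (P2) is preserved as well.

Now apply the construction of Lemma~\ref{lem:realize}. Its last paragraph shows that no thread is neglected, except possibly the one with a victim profile. That thread is abandoned in $(w,i)$. Infinitely many threads perform $e$ and are therefore resumed from $(w,i)$.
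\end{proof}

There are finitely many choices of $\gamma$, $i$, $t$, and $\Theta$, so Theorem~\ref{thm:starve} follows.

\section{Conclusion}

For context-bounded fair termination, the correlations between the segments of a thread need to be enforced only in total over the run. An ordinary \VASS{} with a counting condition can do this. Our proof of Theorem~\ref{thm:fair} uses the pushdown structure of threads only in Lemma~\ref{lem:profiles}. It therefore applies to any model of threads with the same finite interface to the scheduler, provided that the productions of each type form an effectively semi-linear set.

\end{document}
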